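\documentclass[12pt,leqno]{article}

\usepackage{latexsym,amsmath,amssymb,amsthm,amsfonts}

\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Two-distance sets with Borsuk number $n^{3/2-o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a two-distance set in $\R^n$ may require $n^{3/2-o(1)}$ parts of smaller diameter.
The examples of Bondarenko, which answered Larman's question, require a number of parts linear in $n$, and $O(n^2)$ parts always suffice.
Our sets consist of $n^{3/2-o(1)}$ equiangular unit vectors, and each of their subsets of smaller diameter has only $n^{o(1)}$ points.
\end{abstract}

\section{Introduction}
\label{intro}

Let $b(n)$ be the least integer such that every bounded subset of $\R^n$ of positive diameter splits into $b(n)$ sets of smaller diameter.
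Borsuk~\cite{Bor} asked whether $b(n)=n+1$.
Kahn and Kalai~\cite{KK} showed that $b(n)$ grows at least exponentially in $\sqrt n$, and Raigorodskii~\cite{R} improved the base.
The dimension of the smallest known counterexample went down to $298$ (Hinrichs and Richter~\cite{HR}), then to $65$ (Bondarenko~\cite{Bon}), and then to $64$ (Jenrich and Brouwer~\cite{JB}).
In 2026 a finite counterexample in $\R^{63}$ appeared in~\cite{Gr}, and an infinite one in $\R^9$ in~\cite{OA}.
For related problems see Kalai's survey~\cite{K}.

The counterexamples in dimensions $65$ and $64$ have only two distances, and so they settle a question raised by Larman in the 1970s.
Following~\cite{Bon}, we write $b_2(n)$ for the analogue of $b(n)$ in which only two-distance sets are considered.
Such a set has at most $\binom{n+2}{2}$ points~\cite{Bl}, so $b_2(n)\le\binom{n+2}{2}$.
In the other direction, Bondarenko obtained from the $Fi_{23}$ graph the estimate
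$$
b_2(n)\ge\Big(\frac{1377}{783}-o(1)\Big)n .
$$
Further examples were given by Jenrich~\cite{J}; see also~\cite{Mu}.
All of them come from a few exceptional strongly regular graphs, and we know of no published superlinear lower bound for $b_2(n)$.
We show that $b_2(n)$ exceeds $n$ by a factor of almost $\sqrt n$.

\begin{theorem}
\label{t1}
For every $\epsilon>0$ and all sufficiently large $n$ there is a two-distance set $X\subset S^{n-1}$ with inner products $\pm\alpha$ such that $|X|\ge n^{3/2-\epsilon}$ and every subset of $X$ of smaller diameter has at most $n^{\epsilon}$ points. Consequently,
$$
b_2(n)\ge n^{3/2-o(1)}.
$$
\end{theorem}

This is deduced from the following more precise statement.

\begin{theorem}
\label{t2}
Let $m$ be an odd prime and $z=\lceil\sqrt{12m}\,\rceil$. Let $h$ be a sufficiently large odd integer, $r=2^h$ and $q=r^m$.
Then the unit sphere of $\R^{5r^2q^2}$ contains a two-distance set of $q^3$ points, with inner products
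$$
\pm\frac1{rq+2r\sqrt{2q}-1},
$$
in which every subset of smaller diameter has at most $r^{z+2}$ points.
\end{theorem}

By a theorem of Larman, Rogers, and Seidel~\cite{LRS}, the squared distances of a two-distance set in $\R^n$ with more than $2n+3$ points are in the ratio $(k-1):k$ for an integer $k$.
Taking orthogonal copies, as in~\cite{Bon}, we find that Borsuk's conjecture fails by an arbitrarily large factor already for a fixed ratio.

\begin{corollary}
\label{c1}
For every $\epsilon>0$ there are infinitely many integers $k$ with the following property.
For each $n\ge 21k^2$ some two-distance set in $\R^n$ with squared distances in the ratio $(k-1):k$ requires at least $k^{1-\epsilon}n$ parts of smaller diameter.
\end{corollary}

In the language of graphs we obtain

\begin{corollary}
\label{c2}
For every $\epsilon>0$ there are graphs with an arbitrarily large number $N$ of vertices and with clique number at most $N^{\epsilon}$, whose smallest eigenvalue is at least $-N^{1/3+\epsilon}$ and has multiplicity at least $N-N^{2/3+\epsilon}$.
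\end{corollary}

Large two-distance sets are known, but they tend to have large subsets of smaller diameter.
This is so for the two families on which we build.
In the Steiner equiangular tight frames~\cite{GS,FMT} such subsets are found among vectors sharing a coordinate.
In de Caen's equiangular lines~\cite{dC} they are the Kerdock bases~\cite{CCKS} from which the lines are made.

Our points are indexed by triples $(a,b,c)\in\F_q^3$, and each is an orthogonal sum of three vectors.
The first comes from a sum of $r^2$ twisted frames of Steiner type, and takes care of the pairs that differ in both $a$ and $b$.
The other two come from Kerdock bases modified with the help of a subfield, in the spirit of Kantor~\cite{Kan}, and fill in the planes $a=\mathrm{const}$ and $b=\mathrm{const}$.
In each summand the inner product of two points is decided by a single label in the subfield $\F_r$.
Signs can therefore be chosen independently for the different labels, an idea that goes back to Wallis~\cite{W} and Fon-Der-Flaass~\cite{F}.
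Random signs destroy the cliques that use many labels.
Large cliques that use few labels are excluded by random quadratic forms in the first summand, and by a differentiation argument in characteristic $2$ in the other two.

We do not determine the exponent of growth of $b_2(n)$, which may lie anywhere between $3/2$ and $2$.
Our examples are superlinear only for very large $n$, and they say nothing about the smallest dimension of a counterexample.

The two systems of vectors are constructed in Section~\ref{sec:1}.
Their cliques are estimated in Section~\ref{sec:2}, and the theorems and corollaries are proved in Section~\ref{sec:3}.

\section{Euclidean representations of two labelled graphs}
\label{sec:1}

Throughout, $m$ is an odd prime, $h$ is odd, $r=2^h$, $q=r^m$, and
$$
K=\F_r\subset F=\F_q .
$$
Let $T:F\to K$ be the trace, and let $\psi(x)=(-1)^{\operatorname{Tr}_{F/\F_2}(x)}$.
Every element of $F$ has a unique square root, and we have $T(x^2)=T(x)^2$ and $\psi(x^2)=\psi(x)$.
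Since $m$ is odd, $T$ is the identity on $K$. Therefore
\begin{equation}
\label{char}
\psi(\gamma x)=\psi(\gamma T(x))\quad(\gamma\in K),\qquad
\sum_{\gamma\in K}\psi(\gamma x)=
\begin{cases}r,&\mbox{if }T(x)=0,\\ 0,&\mbox{otherwise}.\end{cases}
\end{equation}
By a \emph{labelled graph} we mean a graph in which each edge carries a label from $K$ and a sign $\pm1$.
For two vertices with first coordinates $a$ and $a'$ we always write $\delta=a+a'$.

\medskip
\noindent{\bf The first graph.}
For each $(a,b)\in F^2$ choose a quadratic form $Q_{a,b}:F\to K$ on the $K$-vector space $F$.
For $x=(a,b,c)$ and $x'=(a',b',c')$ in $F^3$ with $a\ne a'$ put
$$
\eta=\frac1\delta,\qquad \xi_0=\frac{b+b'}{\delta^2},\qquad Q=Q_{a,b}+Q_{a',b'},
$$
let $B(\xi,\xi')=Q(\xi+\xi')+Q(\xi)+Q(\xi')$ be the polar form of $Q$, and define
\begin{equation}
\label{lab1}
\Lambda_1(x,x')=B(\xi_0,\eta)+\sqrt{Q(\eta)}+T\big((c+c')\eta\big)\in K,
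\end{equation}
$$
\sigma_1(x,x')=\psi\big(Q(\xi_0)+(c+c'+\Lambda_1(x,x')\delta)\xi_0\big).
$$
Both functions are symmetric.
Let $\Gamma_1$ be the graph on $F^3$ in which $x$ and $x'$ are adjacent if $a\ne a'$ and $b\ne b'$, with labels $\Lambda_1$ and signs $\sigma_1$.

\begin{lemma}
\label{l1}
For any numbers $e_b(\lambda)=\pm1$ $(b\in F,\ \lambda\in K)$ there are vectors $u_x\in\R^{r^2q^2}$, $x\in F^3$, such that
$$
\langle u_x,u_{x'}\rangle=
\begin{cases}
rq-1,&\mbox{if }x=x',\\
-1,&\mbox{if }a=a',\ b=b',\ c\ne c',\\
0,&\mbox{if exactly one of }a=a',\ b=b'\mbox{ holds},\\
\sigma_1(x,x')\,e_b(\Lambda_1)\,e_{b'}(\Lambda_1),&\mbox{if }a\ne a',\ b\ne b',
\end{cases}
$$
where $\Lambda_1=\Lambda_1(x,x')$.
\end{lemma}

\begin{proof}
Index the coordinates by $(\lambda,\gamma,\xi,\beta)\in K\times K\times F\times F$, and put
$$
U_x(\lambda,\gamma,\xi,\beta)=
\begin{cases}
e_b(\lambda)\,\psi\big(Q_{a,b}(\xi)+(c+\lambda a)\xi\big),&\mbox{if }\beta=b+\gamma a+\xi a^2,\\
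0,&\mbox{otherwise}.
\end{cases}
$$
We first compute $\langle U_x,U_{x'}\rangle$.
If $a=a'$ and $b\ne b'$, the supports are disjoint.
If $a=a'$ and $b=b'$, the inner product is $r^2\sum_{\xi}\psi((c+c')\xi)$, which equals $r^2q$ for $c=c'$ and $0$ otherwise.

Let $a\ne a'$. For given $\lambda$ and $\gamma$ the supports have exactly one common coordinate, and for it $\xi=\xi_0+\gamma\eta$. We have
$$
Q(\xi_0+\gamma\eta)=Q(\xi_0)+\gamma B(\xi_0,\eta)+\gamma^2Q(\eta),
$$
$$
(c+c'+\lambda\delta)(\xi_0+\gamma\eta)=(c+c'+\lambda\delta)\xi_0+\gamma\big((c+c')\eta+\lambda\big).
$$
Using $\psi(\gamma^2Q(\eta))=\psi(\gamma\sqrt{Q(\eta)})$ and~\eqref{char}, we get
\begin{align*}
\langle U_x,U_{x'}\rangle
&=\sum_{\lambda\in K}e_b(\lambda)e_{b'}(\lambda)\,\psi\big(Q(\xi_0)+(c+c'+\lambda\delta)\xi_0\big)\sum_{\gamma\in K}\psi\big(\gamma(\Lambda_1+\lambda)\big)\\
&=r\,\sigma_1(x,x')\,e_b(\Lambda_1)\,e_{b'}(\Lambda_1).
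\end{align*}
When $b=b'$ we have $\xi_0=0$, and this number is $r$.

Now replace by zero all coordinates with $\gamma=\xi=0$.
Among them, $U_x$ has the entries $e_b(\lambda)$ at $\beta=b$ and no other nonzero entries.
So this operation lowers the inner product by $r$ if $b=b'$, and does not change it if $b\ne b'$.
Dividing the resulting vectors by $\sqrt r$ we obtain $u_x$.
\end{proof}

\noindent{\bf The second graph.}
Fix a basis of $F$ over $\F_2$, and let $A$ be the matrix of the form $\operatorname{Tr}_{F/\F_2}(xy)$, viewed as a symmetric integer matrix.
Put $\Psi(x)=i^{\tilde x^{\top}A\tilde x}$, where $\tilde x$ is any integer lift of the coordinate vector of $x$.
This does not depend on the lift, and
\begin{equation}
\label{Psi}
\Psi(x+y)=\Psi(x)\Psi(y)\psi(xy).
\end{equation}
Let $G=\sum_{x\in F}\Psi(x)$. By~\eqref{Psi} we have $|G|^2=\sum_y\Psi(y)\sum_x\psi(xy)=q$ and
\begin{equation}
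\label{gauss}
\sum_{x\in F}\Psi(x)\psi(xy)=G\,\overline{\Psi(y)} .
\end{equation}
Since $G$ is a Gaussian integer and $q$ is an odd power of $2$, it follows that $G=(\pm1\pm i)\sqrt{q/2}$.

Choose $\mu,\nu\in F$ with $T(\mu)=0$ and $T(\mu\nu)=1$; in particular $\mu\ne0$.
As $T(\mu^2)=0$, formulas~\eqref{char} and~\eqref{Psi} show that $\gamma\mapsto\Psi(\gamma\mu)$ is an additive character of $K$.
Hence there is $\kappa\in K$ such that $\Psi(\gamma\mu)=\psi(\kappa\gamma)$ for all $\gamma\in K$.
For $v=(a,c)$ and $v'=(a',c')$ in $F^2$ with $a\ne a'$ put
\begin{equation}
\label{lab2}
t=\sqrt{\frac{a'}{\delta}}+\frac{c+c'}{\delta},\qquad \Lambda_2(v,v')=\kappa+T(\mu t).
\end{equation}
Interchanging $v$ and $v'$ replaces $t$ by $t+1$. Since $T(\mu)=0$, the function $\Lambda_2$ is symmetric.

\begin{lemma}
\label{l2}
There is a symmetric function $\sigma_2(v,v')=\pm1$, defined for $a\ne a'$, with the following property.
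For any numbers $e_a(\lambda)=\pm1$ $(a\in F,\ \lambda\in K)$ there are vectors $w_v\in\R^{2r^2q}$, $v\in F^2$, such that
$$
\langle w_v,w_{v'}\rangle=
\begin{cases}
r\sqrt{2q},&\mbox{if }v=v',\\
0,&\mbox{if }a=a',\ c\ne c',\\
\sigma_2(v,v')\,e_a(\Lambda_2)\,e_{a'}(\Lambda_2),&\mbox{if }a\ne a',
\end{cases}
$$
where $\Lambda_2=\Lambda_2(v,v')$.
\end{lemma}

\begin{proof}
Consider the complex vectors
$$
W_v(\lambda,\gamma,x)=e_a(\lambda)\,\Psi(ax)\,\psi\big((c+\gamma\mu a+\lambda\nu a)x\big),\qquad (\lambda,\gamma,x)\in K\times K\times F .
$$
They have squared norm $r^2q$, and they are orthogonal if $a=a'$ and $c\ne c'$.

Let $a\ne a'$. By~\eqref{Psi}, $\Psi(ax)\overline{\Psi(a'x)}=\Psi(\delta x)\psi(\delta a'x^2)$.
Replacing $x$ by $x/\delta$ and using $\psi(a'x^2/\delta)=\psi(x\sqrt{a'/\delta})$ and~\eqref{gauss}, we obtain
$$
\sum_{x\in F}W_v(\lambda,\gamma,x)\overline{W_{v'}(\lambda,\gamma,x)}
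=e_a(\lambda)e_{a'}(\lambda)\,G\,\overline{\Psi(t+\lambda\nu+\gamma\mu)} .
$$
Next, by~\eqref{char} and~\eqref{Psi},
$$
\Psi(t+\lambda\nu+\gamma\mu)=\Psi(t+\lambda\nu)\,\psi\big(\gamma(\kappa+T(\mu t)+\lambda)\big).
$$
So summation over $\gamma$ leaves only $\lambda=\Lambda_2$, and the Hermitian product of $W_v$ and $W_{v'}$ is
$$
e_a(\Lambda_2)e_{a'}(\Lambda_2)\,rG\,\overline{\Psi(t+\Lambda_2\nu)} .
$$
Its real part is $e_a(\Lambda_2)e_{a'}(\Lambda_2)\,\sigma_2(v,v')\,r\sqrt{q/2}$, where $\sigma_2=\pm1$ does not depend on the numbers $e_a(\lambda)$.
This real part and $\Lambda_2$ are symmetric in $v$ and $v'$, and hence so is $\sigma_2$.
It remains to regard $W_v$ as a vector in $\R^{2r^2q}$ and to divide it by $(r\sqrt{q/2})^{1/2}$.
\end{proof}

Let $\Gamma_2$ be the graph on $F^2$ in which $v$ and $v'$ are adjacent if $a\ne a'$, with labels $\Lambda_2$ and signs $\sigma_2$.

\section{Cliques in labelled graphs}
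\label{sec:2}

Let $\Gamma$ be a labelled graph with labels $\Lambda$ and signs $\sigma$.
A \emph{monochromatic pair of size $s$} consists of disjoint sets $P,P'$ of $s$ vertices each, such that $P\cup P'$ is a clique and all edges between $P$ and $P'$ have the same label.
We say that $\Gamma$ has \emph{rank at most $R$} if for every $\lambda\in K$ there are maps $f,f'$ from the vertex set to $F^R$ such that, for adjacent $x$ and $x'$,
$$
\Lambda(x,x')=\lambda\quad\Longleftrightarrow\quad f(x)\cdot f'(x')=0 .
$$
Suppose that the condition $\Lambda(x,x')=\lambda$ is a polynomial equation over $F$ in some parameters of $x$ and $x'$.
Collecting monomials shows that the rank is then bounded in terms of the degree and the number of parameters.

The next lemma is a weak form of known results on point--hyperplane incidences~\cite{AS,SS,MST}. We include a short proof that works over any field.

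\begin{lemma}
\label{l3}
Let $f:P\to F^R$ and $f':P'\to F^R$ be maps on finite sets, and suppose that $f(x)\cdot f'(x')=0$ for at least $\rho|P||P'|$ pairs, where $0<\rho\le1$.
Then this equality holds for all pairs in some $P_1\times P_1'\subset P\times P'$ with
$$
|P_1|\ge(\rho/2)^{2^{R+1}}|P|,\qquad |P_1'|\ge(\rho/2)^{2^{R+1}}|P'| .
$$
\end{lemma}

\begin{proof}
We prove this with the exponent $2^{D+1}-2$ whenever $f'(P')$ spans a space of dimension at most $D$, by induction on $D$. The case $D=0$ is trivial.

Call the pairs in question edges. Let $N(x)\subset P'$ be the set of neighbors of $x\in P$, and let $E(x)$ be the number of edges between $P$ and $N(x)$. Then
$$
\sum_{x\in P}E(x)=\sum_{x'\in P'}\deg(x')^2\ge\rho^2|P|^2|P'| .
$$
Put $\rho_1=\rho^2/2$. If $N(x)=P'$ for at least $\rho_1|P|$ elements $x$, we are done.
Otherwise some $x$ has $N(x)\ne P'$ and $E(x)\ge\rho_1|P||P'|$.
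Then $|N(x)|\ge\rho_1|P'|$, and $f'(N(x))$ spans a space of dimension at most $D-1$.
Apply the induction hypothesis to $P$, $N(x)$, and $\rho_1$, noting that $\rho_1/2=(\rho/2)^2$.
\end{proof}

Let $\pi$ be a proper coloring of the vertices of $\Gamma$, and let a number $e_j(\lambda)=\pm1$ be given for each color $j$ and each $\lambda\in K$.
We call a clique \emph{positive} if every edge $xx'$ of it satisfies
\begin{equation}
\label{pos}
\sigma(x,x')\,e_{\pi(x)}(\Lambda(x,x'))\,e_{\pi(x')}(\Lambda(x,x'))=1 .
\end{equation}

\begin{lemma}
\label{l4}
Suppose that $\Gamma$ has at most $q^3$ vertices, rank at most $R$, and no monochromatic pair of size $s$.
Then the numbers $e_j(\lambda)$ can be chosen so that every positive clique has at most $s(\log_2q)^{C}$ vertices, where $C$ depends only on $R$.
\end{lemma}

\begin{proof}
Choose the $e_j(\lambda)$ independently and uniformly, and put $L=6\log_2q+4$.
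Let $Y$ be a clique with $y\ge2$ vertices.
Denote by $E_\lambda$ the number of its edges with label $\lambda$, and by $V_\lambda$ the number of vertices incident with these edges.
A spanning forest of the graph formed by these edges has at least $V_\lambda/2$ edges.
The vertices of $Y$ have distinct colors.
Hence the events~\eqref{pos} for the edges of all these forests are independent, and each has probability $1/2$.
So $Y$ is positive with probability at most $2^{-\sum_\lambda V_\lambda/2}$.
Since
$$
\sum_{y\ge2}q^{3y}2^{-Ly/2}=\sum_{y\ge2}4^{-y}<1,
$$
we can fix the $e_j(\lambda)$ so that every positive clique with $y\ge2$ vertices satisfies $\sum_\lambda V_\lambda<Ly$.

Take such a clique. As $\sum_\lambda2E_\lambda=y(y-1)$, there is a label $\lambda$ with $V_\lambda>0$ and $2E_\lambda/V_\lambda\ge(y-1)/L\ge y/(2L)$.
Then
$$
V_\lambda\ge\frac{y}{2L},\qquad E_\lambda\ge\frac{V_\lambda^2}{4L}.
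$$
Split these $V_\lambda$ vertices into sets $P$ and $P'$ joined by at least half of the $E_\lambda$ edges.
Then $|P|,|P'|\ge V_\lambda/(8L)\ge y/(16L^2)$, and Lemma~\ref{l3} applies with $\rho=1/(8L)$.
There is no monochromatic pair of size $s$, so
$$
y\le16L^2(16L)^{2^{R+1}}s .
$$
The claim follows because $\log_2q\ge3$.
\end{proof}

It remains to bound the monochromatic pairs in $\Gamma_1$ and $\Gamma_2$.
Let $\Omega$ be the algebraic closure of $K$.
The degree of a Zariski closed subset of $\Omega^M$ is the sum of the degrees of its irreducible components.
We call such a set \emph{stable} if it is preserved by the map $\varphi$ that raises all coordinates to the power $r$.
We use the following standard facts; see~\cite{He} for (i) and (ii), and~\cite{CM} for (iii).

\medskip
\noindent{\bf Theorem A.}
{\it Let $V,V'\subset\Omega^M$ be closed sets.
\begin{itemize}
\item[(i)] We have $\deg(V\cap V')\le\deg V\deg V'$. The common zero set of any family of polynomials of degree at most $D$, where $D\ge1$, has degree at most $D^M$.
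\item[(ii)] The closure of the image of $V$ under a linear map has degree at most $\deg V$.
\item[(iii)] If $V$ is stable, then $|V\cap K^M|\le r^{\dim V}\deg V$.
\end{itemize}}

From now on we identify $F$ with $K^m$ by means of a basis $\omega_1,\ldots,\omega_m$.

\begin{lemma}
\label{l5}
The rank of $\Gamma_1$ is bounded in terms of $m$.
If $h$ is large enough, then the forms $Q_{a,b}$ can be chosen so that $\Gamma_1$ has no monochromatic pair of size $s=2^mr^z+1$, where $z=\lceil\sqrt{12m}\,\rceil$.
\end{lemma}

\begin{proof}
By~\eqref{lab1}, the condition $\Lambda_1(x,x')=\lambda$ is equivalent to
\begin{equation}
\label{sq}
B(\xi_0,\eta)^2+Q(\eta)+T\big((c+c')\eta\big)^2=\lambda^2 .
\end{equation}
We have $\eta=\delta^{r}\delta^{r^2}\cdots\delta^{r^{m-1}}/\operatorname{Nm}(\delta)$, where $\operatorname{Nm}$ is the norm from $F$ to $K$, and the maps $\delta\mapsto\delta^{r^j}$ are $K$-linear.
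So after multiplication by $\operatorname{Nm}(\delta)^6$, equation~\eqref{sq} becomes a polynomial equation of degree $O(m)$ in the $K$-coordinates of $x,x'$ and the coefficients of $Q_{a,b},Q_{a',b'}$.
This proves the first claim.

Put $J=\binom{z+1}{2}$, so that $J>6m$.
We claim that for every set $S\subset K^m$ of $s$ points there are $J$ monomials $X_iX_l$ that are linearly independent as functions on $S$.
Fix a monomial order, and call a monomial standard if it is not the leading monomial of a polynomial vanishing on $S$.
The standard monomials form a basis of the space of functions $S\to K$, their divisors are standard, and their exponents are less than $r$.
At most $2^mr^z$ monomials with exponents less than $r$ involve at most $z$ variables.
Hence some standard monomial involves at least $z+1$ variables, and the pairwise products of $z+1$ of them prove the claim.

Choose the forms $Q_{a,b}$ independently and uniformly.
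Fix $\lambda\in K$ and disjoint sets $P,P'$ of size $s$ whose union is a clique, and condition on the forms attached to the points of $P'$.
Let $x=(a,b,c)\in P$. The $s$ elements $\eta=1/(a+a')$, $x'\in P'$, are distinct.
By the claim there are $J$ monomials and $J$ points $x'\in P'$ such that the matrix of values of these monomials at the corresponding elements $\eta$ is invertible.
Let $p\in K^J$ be the vector of coefficients of these monomials in $Q_{a,b}$, and condition on the other coefficients.
For the chosen points $x'$, equations~\eqref{sq} take the form
$$
\ell_i(p)+\ell_i'(p)^2=\mathrm{const}_i,\qquad i=1,\ldots,J,
$$
where $\ell_i,\ell_i'$ are linear forms and $\ell_1,\ldots,\ell_J$ are linearly independent.
In characteristic $2$ the Jacobian matrix of this system is the matrix of the forms $\ell_i$, which is invertible.
So all solutions in $\Omega^J$ are isolated, and by Theorem~A(i) there are at most $2^J$ of them.
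Thus all edges from $x$ to $P'$ have label $\lambda$ with probability at most $(2/r)^J$.

These events are conditionally independent for different $x\in P$, since the first coordinates of the points of $P\cup P'$ are distinct.
Hence the expected number of monochromatic pairs of size $s$ is at most
$$
r\,q^{6s}(2/r)^{Js}=r\big(2^Jr^{6m-J}\big)^s ,
$$
which is less than $1$ for large $r$.
\end{proof}

The labels of $\Gamma_2$ involve no random choice, and here we use that $m$ is prime.

\begin{lemma}
\label{l6}
The rank of $\Gamma_2$ is bounded in terms of $m$.
Every monochromatic pair in $\Gamma_2$ has size at most $C_0r$, where $C_0$ depends only on $m$.
\end{lemma}

\begin{proof}
Replace the coordinate $c$ by $g=\mu^2c^2$, and regard a vertex $(a,g)$ as a point of $K^{2m}\subset\Omega^{2m}$.
For $j\in\mathbb Z/m\mathbb Z$ let $a_j$ and $g_j$ be the linear form $\sum_i\omega_i^{r^j}X_i$ in the first and in the last $m$ coordinates, respectively.
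At a vertex $(a,g)$ their values are $a^{r^j}$ and $g^{r^j}$.
The forms $a_j$ are linearly independent, and raising the coefficients to the power $r$ turns $a_j$ into $a_{j+1}$.
Let $a_j',g_j'$ be the same forms on a second copy of $\Omega^{2m}$, and put
$$
\theta_j=\mu^{2r^j}\ne0,\qquad \delta_j=a_j+a_j',\qquad p_j=\theta_ja_j'\delta_j+g_j+g_j' .
$$
Squaring~\eqref{lab2}, we see that an edge has label $\lambda$ if and only if $\sum_jp_j/\delta_j^2=(\lambda+\kappa)^2$, that is, if and only if the polynomial
$$
\Phi=(\lambda+\kappa)^2\prod_j\delta_j^2+\sum_jp_j\prod_{l\ne j}\delta_l^2
$$
vanishes at it. The degree of $\Phi$ is at most $2m$, which proves the first claim.

\smallskip
\emph{Step 1: passing to varieties.}
Let $P,P'$ be a monochromatic pair with label $\lambda$. Define
$$
V=\{v\in\Omega^{2m}:\Phi(v,v')=0\mbox{ for all }v'\in P'\},
$$
$$
V'=\{v'\in\Omega^{2m}:\Phi(v,v')=0\mbox{ for all }v\in V\}.
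$$
Then $P\subset V$, $P'\subset V'$, and $\Phi$ vanishes on $V\times V'$.
By Theorem~A(i) both sets have degree at most $(2m)^{2m}$.

If an irreducible component $Z$ of $V$ is not stable, then its points over $K$ lie in $Z\cap\varphi(Z)$.
This set has smaller dimension than $Z$, and degree at most $(\deg Z)^2$.
Replace $Z$ by the components of $Z\cap\varphi(Z)$, and repeat.
After at most $2m+1$ rounds, $P$ is covered by stable irreducible subsets of $V$ whose degrees add up to at most some $C_0=C_0(m)$.
The same holds for $P'$ and $V'$.

Assume that $|P|=|P'|>C_0r$.
Then some stable irreducible $Z\subset V$ contains more than $r\deg Z$ points of $P$.
These points have distinct coordinates $a$.
So by Theorem~A(ii) and (iii), the closure of the projection of $Z$ to the first $m$ coordinates has dimension at least $2$.
Choose $Z'\subset V'$ in the same way, and let $E$ and $E'$ be the function fields of $Z$ and $Z'$.

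Since $Z$ is stable, any algebraic relation on $Z$ between the $a_j$ gives another one with all indices shifted by $1$.
Hence no $a_j$ is constant on $Z$, for otherwise all of them would be.
If $a_0$ and $a_l$ were algebraically dependent for some $l\ne0$, then so would be $a_{jl}$ and $a_{(j+1)l}$ for every $j$.
As $m$ is prime, every $a_j$ would then be algebraic over $\Omega(a_0)$, and the projection would be a curve. Therefore
\begin{equation}
\label{ind}
a_0\mbox{ and }a_l\mbox{ are algebraically independent in }E\mbox{ for all }l\ne0 .
\end{equation}
Likewise $a_0'$ is transcendental over $\Omega$ in $E'$.

\smallskip
\emph{Step 2: isolating one pole.}
The ring $\mathcal A=E\otimes_\Omega E'$ is a domain, because $\Omega$ is algebraically closed.
In this ring $\Phi=0$, and so
\begin{equation}
\label{div}
p_0\prod_{l\ne0}\delta_l^2\in\delta_0^2\mathcal A .
\end{equation}
We have $\mathcal A/\delta_0\mathcal A=E\otimes_{\Omega(\tau)}E'$, where the variable $\tau$ is sent to $a_0$ and to $a_0'$.
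For $l\ne0$ this ring is a free module over its subring $\Omega(a_0,a_l)\otimes_{\Omega(\tau)}E'$.
By~\eqref{ind} the subring is a localization of a polynomial ring $E'[X]$, with $X=a_l$, and in it $\delta_l=X+a_l'\ne0$.
Thus $\delta_l$ is not a zero divisor modulo $\delta_0$.
Since $\delta_0\ne0$ and $\mathcal A$ is a domain, $\delta_l$ is not a zero divisor modulo $\delta_0^2$ either.
Now~\eqref{div} gives $p_0\in\delta_0^2\mathcal A$.

Put $E_0=\Omega(a_0,g_0)\subset E$, $E_0'=\Omega(a_0',g_0')\subset E'$, and $\mathcal A_0=E_0\otimes_\Omega E_0'$.
The ring $\mathcal A$ is a free $\mathcal A_0$-module with a basis containing $1$, and $p_0,\delta_0\in\mathcal A_0$.
Hence $p_0$ lies in the ideal $I=\delta_0^2\mathcal A_0$.
This ideal is proper, since $\mathcal A_0/\delta_0\mathcal A_0=E_0\otimes_{\Omega(\tau)}E_0'\ne0$.

\smallskip
\emph{Step 3: differentiating.}
The fields $E_0$ and $E_0'$ are finitely generated and transcendental over the perfect field $\Omega$.
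So they have nonzero $\Omega$-derivations $D$ and $D'$, which we let act on the respective factors of $\mathcal A_0$.
Derivations in characteristic $2$ annihilate $\delta_0^2$, and therefore $D$ and $D'$ preserve $I$.
As $p_0=\theta_0(a_0a_0'+a_0'^2)+g_0+g_0'$, the elements
$$
Dp_0=\theta_0a_0'Da_0+Dg_0,\qquad D'p_0=\theta_0a_0D'a_0'+D'g_0',
$$
$$
D'Dp_0=\theta_0\,Da_0\cdot D'a_0'
$$
all belong to $I$.
Nonzero elements of $E_0$ and of $E_0'$ are units of $\mathcal A_0$, so the last element shows that $Da_0=0$ or $D'a_0'=0$.
If $Da_0=0$, then $Dg_0=Dp_0\in I$. Hence $Dg_0=0$, and $D=0$.
If $D'a_0'=0$, then in the same way $D'=0$.
Both cases are impossible, and so $|P|\le C_0r$.
\end{proof}

\section{Proof of main results}
\label{sec:3}

\noindent
{\em Proof of Theorem~\ref{t2}.}
Choose the forms $Q_{a,b}$ as in Lemma~\ref{l5}.
Apply Lemma~\ref{l4} to $\Gamma_1$ colored by the coordinate $b$, and to $\Gamma_2$ colored by the coordinate $a$.
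By Lemmas~\ref{l5} and~\ref{l6} we obtain signs for which the positive cliques in $\Gamma_1$ and $\Gamma_2$ have at most
$$
M_1=(2^mr^z+1)(mh)^{C}\qquad\mbox{and}\qquad M_2=(C_0r+1)(mh)^{C}
$$
vertices, respectively. Here $C$ and $C_0$ depend only on $m$.
Let $u_x$ and $w_v$ be the vectors given by Lemmas~\ref{l1} and~\ref{l2} for these signs.

For $x=(a,b,c)\in F^3$ put
$$
y_x=(\,u_x\,|\,0,\ldots,0,w_{(b,c)},0,\ldots,0\,|\,0,\ldots,0,w_{(a,c)},0,\ldots,0\,).
$$
The second and the third group each consist of $q$ blocks from $\R^{2r^2q}$, indexed by $F$.
The vector $w_{(b,c)}$ occupies block $a$ of the second group, and $w_{(a,c)}$ occupies block $b$ of the third.
The total dimension is $r^2q^2+2q\cdot2r^2q=5r^2q^2$, and
$$
\langle y_x,y_{x'}\rangle=
\begin{cases}
rq+2r\sqrt{2q}-1,&\mbox{if }x=x',\\
-1,&\mbox{if }a=a',\ b=b',\ c\ne c',\\
\langle w_{(b,c)},w_{(b',c')}\rangle=\pm1,&\mbox{if }a=a',\ b\ne b',\\
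\langle w_{(a,c)},w_{(a',c')}\rangle=\pm1,&\mbox{if }a\ne a',\ b=b',\\
\langle u_x,u_{x'}\rangle=\pm1,&\mbox{if }a\ne a',\ b\ne b'.
\end{cases}
$$
After normalization these $q^3$ vectors have the required inner products.
The value $+1$ does occur, because for large $h$ there are too many points for a simplex.
The diameter corresponds to the value $-1$.

Let $Y\subset F^3$ index a subset of smaller diameter, so that $\langle y_x,y_{x'}\rangle=1$ for all distinct $x,x'\in Y$.
The points of $Y$ with a given value of $a$ have distinct coordinates $b$, and their pairs $(b,c)$ form a positive clique in $\Gamma_2$.
Hence there are at most $M_2$ of them.
The same is true for a given value of $b$.
So a greedy choice produces at least $|Y|/(2M_2)$ points of $Y$ with distinct coordinates $a$ and distinct coordinates $b$.
They form a positive clique in $\Gamma_1$. Therefore
$$
|Y|\le2M_1M_2\le r^{z+2}
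$$
for all sufficiently large $h$.
\qed

\medskip
\noindent
{\em Proof of Theorem~\ref{t1}.}
Since $z=O(\sqrt m)$, we can fix an odd prime $m$ such that
$$
\frac{3m}{2m+2}>\frac32-\epsilon,\qquad \frac{z+2}{2m+2}<\epsilon .
$$
Given a large $n$, take the largest odd $h$ for which $r=2^h$ satisfies $5r^{2m+2}\le n$. Then $n<5(4r)^{2m+2}$.
The set from Theorem~\ref{t2} embeds in $S^{n-1}$.
For large $n$ it has $r^{3m}\ge n^{3/2-\epsilon}$ points, and its subsets of smaller diameter have at most $r^{z+2}\le n^{\epsilon}$ points.
Hence $b_2(n)\ge n^{3/2-2\epsilon}$.
\qed

\medskip
\noindent
{\em Proof of Corollary~\ref{c1}.}
Put $d=5r^2q^2$ and $k=(rq+2r\sqrt{2q})/2$.
Then $k$ is an integer, $rq/2\le k\le rq$, and $d+1\le21k^2$.
The vectors $\tilde y_x=(y_x,1)/\sqrt2\in\R^{d+1}$ satisfy
\begin{equation}
\label{gram}
\langle\tilde y_x,\tilde y_{x'}\rangle=
\begin{cases}
k,&\mbox{if }x=x',\\
1,&\mbox{if }\langle y_x,y_{x'}\rangle=1,\\
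0,&\mbox{otherwise}.
\end{cases}
\end{equation}
For $n\ge21k^2$ place $\lfloor n/(d+1)\rfloor\ge n/(12r^2q^2)$ copies of this configuration in mutually orthogonal subspaces of $\R^n$.
The union has squared distances $2(k-1)$ and $2k$, and each of its subsets of smaller diameter lies in a single copy.
So the number of parts required is at least
$$
\frac{n}{12r^2q^2}\cdot\frac{q^3}{r^{z+2}}=\frac{r^{m-z-4}}{12}\,n .
$$
Fix $m$ with $m-z-4>(1-\epsilon)(m+1)$. Since $k\le r^{m+1}$, the last expression is at least $k^{1-\epsilon}n$ for all large odd $h$.
\qed

\medskip
\noindent
{\em Proof of Corollary~\ref{c2}.}
Join $x,x'\in F^3$ when $\langle y_x,y_{x'}\rangle=1$.
This graph has $N=r^{3m}$ vertices and clique number at most $r^{z+2}$.
By~\eqref{gram} its adjacency matrix plus $k$ times the identity is positive semidefinite of rank at most $d+1<N$.
Thus its smallest eigenvalue is $-k\ge-r^{m+1}$, with multiplicity at least $N-5r^{2m+2}-1$.
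It suffices to take first $m$ and then $h$ large.
\qed

\end{document}
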